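\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal teleportation of the wave function of a massive particle\\
with finite entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how well the motional state of a trapped atom can be
teleported with any given pure entangled resource. The optimal
fidelity over all local operations and classical communication is
obtained exactly, both for an arbitrary source and for the worst
input of bounded mean energy. For a two-mode squeezed resource with
$N\gg1$ quanta per atom and inputs with at most $E\ll N$ quanta on
average, the least worst-case infidelity is asymptotically
$2c_*E/N$, with $0.177<2c_*<0.192$. To the same order, homodyne
teleportation at any gain incurs at least $E/2N$, and schemes that
first concentrate the entanglement incur at least $E/3N$.
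\end{abstract}

\maketitle

Teleportation entered quantum physics in 1993, when Bennett
{\em et al}.\ \cite{Bennett} showed that entanglement and a classical
message can together carry an unknown state from Alice to Bob. The
idea was soon extended to oscillators \cite{Vaidman,BK} and
demonstrated with light \cite{Furusawa}. Parkins and Kimble \cite{PK}
then proposed to teleport the center-of-mass wave function of an atom,
using cavities to entangle two distant atoms and to perform a homodyne
Bell measurement. Their transfer becomes faithful only in the limit of
infinite squeezing.

Much of the subsequent work on finite squeezing retains the homodyne
protocol and adjusts its gain or its resource state
\cite{Liuzzo,Lee}. Another route replaces the squeezed state by Bell
pairs \cite{AR}. For a wave function that is really unknown, the
natural figure of merit is the worst fidelity over all inputs of
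bounded mean energy. This quantity has been studied for the homodyne
protocol \cite{SSW,MOW}, but to our knowledge its optimum over
protocols has not been found.

Optimization over all local operations and classical communication
(LOCC) has succeeded when either the input or the resource has a flat
spectrum. The optimal fidelity for uniformly distributed $d$-level
inputs and a pure resource has long been known
\cite{Horodecki,VJN,Banaszek}. Recently, Farber and Gour \cite{FG}
found the optimum for an arbitrary known source and a noiseless
$d$-level link assisted by classical communication, which is
equivalent to a maximally entangled resource. Gao and Adesso \cite{GA}
found the best simulation of pure-loss and quantum-limited amplifier
channels with such a resource. In the problem of \cite{PK}, however,
neither spectrum is flat, and that of the input is not even known.

In this letter, we solve the problem for every source and every pure
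resource, and then for the worst input of bounded energy. For the
entangled state of \cite{PK} at strong squeezing, the optimal protocol
has an error more than 2.6 times smaller than that of homodyne
teleportation with the best gain. Its error is also more than 1.7
times smaller than that of any entanglement concentration followed by
the best use of the resulting pairs.

As in \cite{PK}, there are three atoms, belonging to Victor
(${\cal V}$), Alice (${\cal A}$), and Bob (${\cal B}$). Victor's state
is delivered to Alice. We make the following assumptions.
(i) Alice and Bob share one copy of a known pure state
\begin{equation}\label{res}
|\psi\rangle_{\cal AB}=\sum_{m=0}^\infty\sqrt{\sigma_m}\,
|m\rangle_{\cal A}|m\rangle_{\cal B},\quad
\sigma_0\ge\sigma_1\ge\dots\ge0 .
\end{equation}
(ii) Local operations are ideal, and classical messages may pass in
both directions.
(iii) No run is discarded.
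(iv) Victor's mode may be entangled with a reference system to which
Alice and Bob have no access, such as the transverse motion of his
atom.

In view of (iv), we use the entanglement fidelity \cite{Schumacher}.
If the protocol realizes a channel with Kraus operators $K_k$, and
Victor's reduced state is $\rho$, this is
\begin{equation}
F(\rho)=\sum_k|{\rm Tr}\,\rho K_k|^2 .
\end{equation}
For a pure wave function it is the usual overlap of input and output.
We wish to find
\begin{equation}
F_{\rm opt}(\rho)=\sup_{\rm LOCC}F(\rho),\quad
{\cal F}(E)=\sup_{\rm LOCC}\,\inf_{{\rm Tr}\rho\hat n\le E}F(\rho),
\end{equation}
where $\hat n$ counts motional quanta and $E>0$. The inner infimum is
the figure of merit of \cite{SSW,MOW}.

Call a matrix $D$ {\em admissible} if its entries are nonnegative and
each row and column sums to at most one, and put
\begin{equation}
f_n(D)=\sum_m\sqrt{\sigma_mD_{nm}}\;\le1 .
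\end{equation}
We shall prove that, if $\rho$ has eigenvalues $p_n$,
\begin{equation}\label{A}
\sqrt{F_{\rm opt}(\rho)}=\max_D\sum_np_nf_n(D),
\end{equation}
and that
\begin{equation}\label{B}
\sqrt{{\cal F}(E)}=\max_D\;\inf_{p:\,\sum_n np_n\le E}\;
\sum_np_nf_n(D).
\end{equation}
Here $D$ ranges over admissible matrices and $p$ over probability
distributions. Both are concave maximizations, and they have a simple
reading. Input level $n$ would be transmitted perfectly if it could
draw on the resource levels with the weights $D_{nm}=\sigma_m$, but
the input levels must share each resource level among themselves.

The maxima exist. Indeed, by the Cauchy-Schwarz inequality, deleting
all entries with $n\ge M$ or $m\ge M$ lowers $\sum_np_nf_n$ by at most
\begin{equation}\label{trunc}
\sum_{n\ge M}p_n+\Big(\sum_{m\ge M}\sigma_m\Big)^{1/2}.
\end{equation}
Hence this sum is continuous under entrywise convergence, in which the
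admissible matrices form a compact set, and its infimum over $p$ is
upper semicontinuous. Under the energy constraint the first term of
(\ref{trunc}) is at most $E/M$. It is therefore enough to construct a
protocol for each finite $M\times M$ admissible matrix.

The protocol has three stages: (i) preparation of (\ref{res}),
(ii) a joint measurement by Alice, and (iii) a permutation of levels
and a phase shift by Bob. It combines the random permutations familiar
from pure-state entanglement conversion \cite{Nielsen,Jensen} with a
phase measurement like that of number-phase teleportation \cite{MB}.

To begin, let $R$ and $C$ be the diagonal matrices of row and column
sums of $D$, and replace $D$ by
\[
\begin{pmatrix}D&1-R\\1-C&D^{\sf T}\end{pmatrix}.
\]
This matrix has size $L=2M$ and is doubly stochastic, and no $f_n$ has
decreased. By Birkhoff's theorem there are permutations $\tau$ and
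probabilities $P_\tau>0$ such that
$D_{nm}=\sum_{\tau:\,\tau(n)=m}P_\tau$.

Next, Alice performs the measurement whose rank-one elements are given
by
\begin{equation}\label{meas}
\langle\tau,s|=\sqrt{\frac{P_\tau}{L}}\sum_{n=0}^{L-1}
\frac{e^{2\pi isn/L}}{\sqrt{D_{n\tau(n)}}}\;
{}_{\cal V}\langle n|\,{}_{\cal A}\langle\tau(n)| ,
\end{equation}
with $s=0,\dots,L-1$. In $\sum_{\tau,s}|\tau,s\rangle\langle\tau,s|$
the sum over $s$ removes the off-diagonal terms, and the sum over
$\tau$ cancels the denominators. What remains is the projector onto
the states $|n\rangle|m\rangle$ with $D_{nm}>0$. The complementary
projector is one further outcome, for which Bob prepares his ground
state.

Given the result $(\tau,s)$, Bob applies the unitary
$|\tau(n)\rangle\mapsto e^{-2\pi isn/L}|n\rangle$. The net map from
Victor's atom to Bob's is
\begin{equation}
K_{\tau s}=\sqrt{\frac{P_\tau}{L}}\sum_{n=0}^{L-1}
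\sqrt{\frac{\sigma_{\tau(n)}}{D_{n\tau(n)}}}\;|n\rangle\langle n| .
\end{equation}
For every input $\rho$, diagonal or not, convexity of the square then
gives
\begin{align}
F(\rho)&\ge\sum_\tau P_\tau\bigg(\sum_{n<L}\rho_{nn}
\sqrt{\frac{\sigma_{\tau(n)}}{D_{n\tau(n)}}}\bigg)^2\nonumber\\
&\ge\Big(\sum_n\rho_{nn}f_n(D)\Big)^2. \label{ach}
\end{align}
Taking the $|n\rangle_{\cal V}$ to be eigenvectors of $\rho$ proves
``$\ge$'' in (\ref{A}). Taking them to be Fock states proves ``$\ge$''
in (\ref{B}).

We now show that no protocol does better, however many messages are
exchanged. Work in the eigenbasis of $\rho$. Keep only the first $M$
terms of (\ref{res}) and of the purification of $\rho$, without
renormalizing, and project the output onto the first $M$ levels. The
resulting overlap $F_M$ tends to $F(\rho)$ as $M\to\infty$.

On these finite spaces the protocol has Kraus operators
$\langle a_k|_{\cal VA}\otimes B_k$, with $B_k$ an $M\times M$ matrix
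and
\begin{equation}\label{sep}
\sum_k|a_k\rangle\langle a_k|\otimes B_k^\dagger B_k\le1 .
\end{equation}
This is because the Choi operator of an LOCC map is separable, and a
separable operator in finite dimensions is a finite sum of rank-one
products. We use no other property of the protocol, so continuous
outcomes and limits of protocols are included. The truncated channel
has Kraus operators
\[
K_k|n\rangle=\sum_{m<M}\sqrt{\sigma_m}\,
\langle a_k|n,m\rangle\,B_k|m\rangle .
\]

For each $k$, the Gram-Schmidt procedure supplies an orthonormal basis
$|e_{k0}\rangle,\dots,|e_{k,M-1}\rangle$ such that $B_k|m\rangle$ lies
in the span of $|e_{k0}\rangle,\dots,|e_{km}\rangle$. Define
\[
t_{nm}=\sum_k|\langle e_{km}|K_k|n\rangle|^2 .
\]
Resource terms with index below $l$ do not contribute to
$\langle e_{km}|K_k|n\rangle$ for $m\ge l$. Deleting those terms and
applying (\ref{sep}), we find
\begin{equation}\label{tail}
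\sum_{m=l}^{M-1}t_{nm}\le\sum_{m=l}^{M-1}\sigma_m
\qquad\text{for all }n,l .
\end{equation}
This is a counterpart, for channels, of the monotonicity of Schmidt
tails in state conversion \cite{Vidal,GG}.

Choose numbers $\gamma_k$ with $\sum_k|\gamma_k|^2=1$ and
$\sqrt{F_M}=\sum_{k,n}\gamma_kp_n\langle n|K_k|n\rangle$. Inserting
the basis $|e_{km}\rangle$ and applying the Cauchy-Schwarz inequality
to the sum over $k$ yields
\begin{equation}\label{CS}
\sqrt{F_M}\le\sum_{n,m}p_n\sqrt{W_{nm}t_{nm}},
\end{equation}
where $W_{nm}=\sum_k|\gamma_k|^2|\langle n|e_{km}\rangle|^2$ is doubly
stochastic.

It remains to replace $t_{nm}$ by $\sigma_m$. Let $u_n>0$ and
$v_0\ge\dots\ge v_{M-1}>0$. Each term of (\ref{CS}) obeys
\[
p_n\sqrt{W_{nm}t_{nm}}\le(u_n+v_m)W_{nm}
+\frac{p_n^2\,t_{nm}}{4(u_n+v_m)} .
\]
The weights $1/(u_n+v_m)$ are positive and nondecreasing in $m$.
Summation by parts with (\ref{tail}) therefore gives
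\begin{equation}\label{dual}
\sqrt{F_M}\le\sum_nu_n+\sum_mv_m
+\sum_{n,m}\frac{p_n^2\,\sigma_m}{4(u_n+v_m)} .
\end{equation}
The ordering condition on $v$ can now be dropped, since by the
rearrangement inequality the decreasing order gives the smallest
right-hand side.

The right-hand side of (\ref{dual}) is the Lagrange dual function for
maximizing $\sum_np_nf_n(D)$ over admissible $M\times M$ matrices,
with multipliers $u_n$ for the rows and $v_m$ for the columns. This
follows from
\[
\sup_{D_{nm}\ge0}\big[p_n\sqrt{\sigma_mD_{nm}}-(u_n+v_m)D_{nm}\big]
=\frac{p_n^2\sigma_m}{4(u_n+v_m)} .
\]
The problem is concave and strictly feasible, so by Slater's theorem
\cite{Boyd} its maximum equals the infimum of the dual function.
(Vanishing multipliers are reached as limits of positive ones.) Thus
$\sqrt{F_M}$ is at most the right-hand side of (\ref{A}), and letting
$M\to\infty$ proves (\ref{A}).

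Applying (\ref{A}) to Fock-diagonal inputs gives
$\sqrt{{\cal F}(E)}\le\inf_p\max_D\sum_np_nf_n(D)$. The sum is linear
in $p$, and it is concave and continuous in $D$ on a compact convex
set. Fan's minimax theorem \cite{Fan} then allows the infimum and the
maximum to be interchanged, which completes the proof of (\ref{B}).

The two known solutions are limiting cases of (\ref{A}). If $p$ is
uniform on $d$ levels and the resource has rank at most $d$, then
$D_{nm}=1/d$ is optimal and
$F_{\rm opt}=(\sum_m\sqrt{\sigma_m})^2/d$
\cite{Horodecki,VJN,Banaszek}. If instead $\sigma$ is uniform on $d$
levels, each row of $D$ is best spread evenly over them. The
attainable $f_n$ are then exactly those with
\begin{equation}\label{flat}
0\le f_n\le1,\qquad\sum_nf_n^2\le d ,
\end{equation}
which is the case solved in \cite{FG}.

We turn to the two-mode squeezed motional state of \cite{PK}. After a
local phase change it has the form (\ref{res}) with
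\begin{equation}
\sigma_m=(1-e^{-\beta})e^{-\beta m},\qquad
e^{-\beta}=\tanh^2r=\frac{N}{N+1},
\end{equation}
where $N=\sinh^2r$. The error is governed by a continuum version of
(\ref{B}). A {\em kernel} is a measurable function
${\cal D}(x,y)\ge0$ on $x,y\ge0$ whose integral over either variable
is at most one. Its {\em profile} is
\[
h(x)=\int_0^\infty\sqrt{e^{-y}{\cal D}(x,y)}\,dy .
\]
Let $c_*$ be the infimum of those $c$ for which some kernel has
$h(x)\ge1-cx$ for all $x$. We claim that, for all $r>0$ and $E>0$,
\begin{equation}\label{C}
\Big(c_*-\frac{\beta^2}{48}\Big)\frac{\beta E}{1+\beta E}
\le1-\sqrt{{\cal F}(E)}\le c_*\,\beta e^{\beta}E ,
\end{equation}
and that
\begin{equation}\label{cstar}
0.0887<\frac{12-\pi^2}{24}\le c_*<0.096 .
\end{equation}
Since $\beta N\to1$ at strong squeezing, (\ref{C}) gives the sharp law
\begin{equation}\label{law}
1-{\cal F}(E)=[2c_*+o(1)]\,\frac EN\qquad(N\to\infty,\ E/N\to0).
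\end{equation}

For the right-hand inequality in (\ref{C}), take a kernel with
$h(x)\ge1-cx$. Put $\beta'=\beta e^\beta$, and let
$I_n=[\beta'(n-\frac12),\beta'(n+\frac12)]$ and
$J_m=[\beta m,\beta(m+1)]$. Set $D_{0m}=\sigma_m$ and
\begin{equation}\label{disc}
D_{nm}=\frac1{\beta'}\int_{I_n}\!dx\int_{J_m}\!dy\;{\cal D}(x,y),
\qquad n\ge1 .
\end{equation}
Rows sum to at most one, and columns to at most
$\sigma_0+\beta/\beta'=1$. Because $\sigma_m=\int_{J_m}e^{-y}dy$, the
Cauchy-Schwarz inequality shows that $f_n$ is at least the average of
$h$ over $I_n$ when $n\ge1$. Also $f_0=1$. Hence $f_n\ge1-c\beta'n$
for all $n$, and (\ref{B}) gives the inequality on letting
$c\to c_*$.

For the left-hand inequality, take $D$ optimal in (\ref{B}) and any
$\delta>1-\sqrt{{\cal F}(E)}$. Test (\ref{B}) with the point mass at
$n$ if $n\le E$, and otherwise with weights $E/n$ at $n$ and $1-E/n$
at zero. In both cases $f_n\ge1-\delta-n\delta/E$. The kernel equal to
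$D_{nm}/\beta$ on each (half-open) square $J_n\times J_m$ has profile
$\kappa f_n$ on $J_n$, where $\kappa^2=(4/\beta)\tanh(\beta/4)$ and
$0\le1-\kappa\le\beta^2/48$. Thus $h(x)\ge1-\eta-c'x$, with
\[
\eta=\delta+\beta^2/48,\qquad c'=\delta/(\beta E).
\]
To remove the offset $\eta$, put $x_0=\eta/(\eta+c')$ and form the
function equal to $e^{-y}$ for $x<x_0$ and to
${\cal D}[(x-x_0)/(1-x_0),y]$ for $x\ge x_0$. Its integral over $x$ is
at most $x_0+(1-x_0)$, so it is a kernel, and its profile is at least
$1-(\eta+c')x$. Therefore $c_*\le\eta+c'$, and solving for $\delta$
completes the proof of (\ref{C}).

To bound $c_*$ from below, consider any kernel with $h(x)\ge1-cx$.
The function $G(x)=\int e^{-y}{\cal D}(x,y)\,dy$ satisfies
$\int G\,dx\le1$. For $0<x<1/c$, define $t>0$ by
$w\equiv1-cx=t/\sinh t$, and let $u=1/(e^{2t}-1)$. Then
\[
w^2\le\int_0^\infty\!\frac{e^{-y}dy}{u+e^{-y}}
\int_0^\infty\!(u+e^{-y})\,{\cal D}\,dy\le2t\,(u+G),
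\]
that is, $G\ge\frac12[1-(t\coth t)']$. Integrating over $x$, and then
by parts in $t$, gives
\[
c\ge\frac12-\frac12\int_0^\infty\frac{t}{\sinh t}\,(t\coth t)''\,dt .
\]
The integrand equals
\[
\frac{t}{3\sinh t}+\frac{d}{dt}\,
\frac{t\sinh t\cosh t+\sinh^2t-2t^2}{3\sinh^3t}.
\]
The last fraction vanishes at both ends, and
$\int_0^\infty t\,dt/\sinh t=\pi^2/4$. The integral is thus
$\pi^2/12$, which proves the lower bound in (\ref{cstar}).

For the upper bound we exhibit a kernel. Write $z=e^{-y/2}$ and
$\sqrt{\cal D}=a(z)$ at fixed $x$. Take $a$ piecewise linear, with
$a(0)=0$ and values $\alpha_0,\dots,\alpha_4$ at the nodes
$z=1,\frac12,\frac14,\frac18,\frac1{16}$. Its profile
$h=2\int_0^1a\,dz$ and its mass $\mu=2\int_0^1a^2dz/z$ are
\begin{align}
h={}&\tfrac12\alpha_0+\tfrac34\alpha_1+\tfrac38\alpha_2
+\tfrac3{16}\alpha_3+\tfrac18\alpha_4,\label{h}\\
\mu={}&(2\ln2-1)\alpha_0^2
+(10\ln2-6)(\alpha_1^2+\alpha_2^2+\alpha_3^2)\nonumber\\
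&+(8\ln2-4)\alpha_4^2+(6-8\ln2)\sum_{l=0}^3\alpha_l\alpha_{l+1}.
\label{mu}
\end{align}
Table~\ref{tab} lists seven such functions $a_0,\dots,a_6$, all with
$\mu\le1$ and with profiles $1=h_0>\dots>h_6=0$. For $x\le1/c$, let
$\sqrt{{\cal D}}$ be the convex combination of two consecutive $a_j$
whose profile is $1-cx$. For larger $x$ let it vanish. Convexity of
$\mu$ gives $\int{\cal D}\,dy\le1$. Moreover
$\int{\cal D}\,dx=T(z)/c$, where
\begin{equation}\label{T}
T=\frac13\sum_{j=0}^5(h_j-h_{j+1})
\big(a_j^2+a_ja_{j+1}+a_{j+1}^2\big).
\end{equation}
Between nodes $T$ is convex, and $T(0)=0$, so its maximum is among the
values in the last line of the table. Thus $c=0.0957$ is allowed,
which proves (\ref{cstar}). Inserted into (\ref{disc}), this kernel
also specifies a protocol, and one that does not depend on $E$.

Let us compare with homodyne teleportation using the same resource.
At gain $g$ the output mode is
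$g\hat b_{\cal V}+\hat b_{\cal B}-g\hat b_{\cal A}^\dagger$
\cite{BK,Liuzzo}, the scheme of \cite{PK} having $g=1$. Send in half
of a two-mode squeezed state with mean number $E$, and undo that
squeezing on the output and the reference. Put $\epsilon=1-g$ and
$X=\epsilon^2E+(g\cosh r-\sinh r)^2$. The result is a centered
Gaussian state with occupations $n_1=(E+1)X$ and
$n_2=E(X+2\epsilon)$, whose only other second moment obeys
$|\langle\hat b_1\hat b_2\rangle|^2=E(E+1)(X+\epsilon)^2$. The
fidelity is its vacuum probability, so
\begin{align*}
F^{-1}&=(1+n_1)(1+n_2)-|\langle\hat b_1\hat b_2\rangle|^2\\
&=(1+\epsilon E)^2+(2E+1)(g\cosh r-\sinh r)^2 .
\end{align*}
Minimizing this quadratic in $g$ bounds the worst-case fidelity at
every gain:
\begin{equation}\label{hom}
{\cal F}_{\rm hom}(E)\le
\frac{1+E^2/[(2E+1)\cosh^2r]}{[1+(1-\tanh r)E]^2}.
\end{equation}

To leading order in $1/N$, the homodyne error is therefore at least
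$\frac{E+1}{2E+1}\frac EN$. This exceeds (\ref{law}) by a factor
greater than 2.6 for every $E$, and greater than 5.2 as $E\to0$. The
gain is worth at least 4.1~dB of squeezing. It is also present at
moderate squeezing. For $E=1$ and $r=1$, (\ref{C}) guarantees
${\cal F}>0.827$, whereas ${\cal F}_{\rm hom}<0.744$. For $E=1$ and
$r=2$ the figures are $0.984$ and $0.954$.

A stronger competitor first converts (\ref{res}) into a maximally
entangled state of random rank $d$, and then uses that state in any
way, for instance as in \cite{AR} or \cite{FG}. Schmidt tails do not
increase on average under LOCC \cite{Vidal}, and so neither does their
sum $\sum_mm\sigma_m$. This gives $\langle d\rangle\le2N+1$.

Test such a scheme with $p_n\propto1-n/\ell$ for
$1\le n\le\ell=\lceil6N\rceil$, scaled to have mean $E$, and with the
remaining weight at $n=0$. For large $N$,
\[
\zeta\equiv\sum_{n\ge1}p_n\sim\frac{3E}{\ell},\qquad
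Q\equiv\sum_{n\ge1}p_n^2\sim\frac{12E^2}{\ell^3}.
\]
By (\ref{A}) and (\ref{flat}), the fidelity at rank $d$ is at most
$(1-\delta_d)^2$, where $\delta_d=\max(0,\zeta-\sqrt{dQ})\le\zeta$.
Averaging over $d$ with Jensen's inequality, we obtain
\begin{equation}
1-F\ge(2-\zeta)\Big[\zeta-\sqrt{(2N+1)Q}\Big]\sim\frac{E}{3N},
\end{equation}
which is more than 1.7 times (\ref{law}). The optimum thus cannot be
reached by reducing the problem to maximally entangled resources.

On the practical side, the entangled state is the one prepared in
\cite{PK}, and a single finite message from Alice to Bob suffices. If
the prepared state is within trace distance $\varepsilon$ of
(\ref{res}), every fidelity changes by at most $\varepsilon$. The
price of the improvement is that the measurement (\ref{meas}) and
Bob's permutation are non-Gaussian. They require coherent,
number-resolved control of the motion, and we have not analyzed their
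cost or their errors in a particular trap.

To conclude, we note that (\ref{A}) makes no reference to the
trapping potential, and so applies equally to motion in three
dimensions and to several particles. The guarantee (\ref{ach}) holds
for each individual wave function. The advantage over \cite{PK} also
does not rely on the reference system: the unit-gain scheme adds
$e^{-2r}$ quanta of Gaussian noise, and its error on the Fock state
$|n\rangle$ is already $(2n+1)/4N$ to leading order. Our proof of
optimality does use the reference, however, and the optimum over
unentangled inputs alone may be higher. That problem remains open, as
do the case of mixed resources and a closed form for $c_*$.

\begin{table}[h]
\caption{Node values of the functions $a_j(z)$ that prove
$c_*<0.096$. The node values and the profiles $h_j$ from (\ref{h}) are
exact. The masses $\mu_j$ from (\ref{mu}) and the values of $T$ from
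(\ref{T}) are rounded upward.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$z$&$1$&$1/2$&$1/4$&$1/8$&$1/16$&$h_j$&$\mu_j$\\ \hline
$a_0$&1&.5&.25&.125&.0625&1&1\\
$a_1$&.80&.57&.31&.18&.08&.9875&.9992\\
$a_2$&.61&.58&.39&.24&.13&.9475&.9991\\
$a_3$&.45&.50&.47&.34&.20&.865&.9992\\
$a_4$&.32&.36&.42&.44&.37&.71625&.9958\\
$a_5$&.22&.26&.33&.42&.52&.5725&.9927\\
$a_6$&0&0&0&0&0&0&0\\ \hline
$T$&.0957&.0955&.0918&.0921&.0956&&
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
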